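\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino,amsmath,amssymb,amsthm,natbib,tikz,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ty}{\tilde{y}}

\title{Deductibles, Coinsurance and Out-of-Pocket Maxima\\ under Expected Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives conditions under which a deductible, a single coinsurance rate and an out-of-pocket maximum form an exactly optimal insurance contract under expected utility. A monopolistic insurer screens agents who privately know their risk and later privately learn their need for a third-party service. For a class of loss distributions that includes exponential, Pareto and heavy-tailed Weibull severities, every optimal menu consists of such contracts whenever prudence is at most twice absolute risk aversion. Types may have any dimension and any distribution, all incentive constraints are imposed, and the result extends to rank-dependent utility. The condition on prudence is necessary. The proof replaces each contract with a piecewise linear one that its holder values equally, that no other type values more, and that costs less.
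\end{abstract}

\section{Introduction}

Health plans commonly have three arms. The policyholder bears small losses in full, shares intermediate losses with the insurer at a constant rate, and bears nothing further once an out-of-pocket maximum is reached. Theory has had difficulty with this shape. Under expected utility, an optimal sharing rule is typically determined by a first-order condition at each loss, and it inherits the curvature of utility functions and likelihood ratios. Recent work obtains piecewise linear contracts by adopting the dual utility of \citet{yaari}, which makes the insurer's problem linear \citep{gmsz,dh}. Even then, the contracts solve a relaxed problem with a one-dimensional risk type, and further conditions are needed to make them incentive compatible. A basic question therefore remains: can the three-arm contract be \textit{exactly} optimal when agents maximize expected utility and the insurer must respect \textit{all} incentive constraints?

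This paper shows that it can. We use the environment of \citet{dh}. An agent knows her risk type when she buys insurance. She later learns, also privately, how much she values a service such as treatment or repair. Coverage raises the use of the service, and the insurer must keep total demand within the supply available at the service price. We allow rank-dependent preferences, which include expected and dual utility, and an arbitrary type space. For instance, an agent may privately know the frequency of her losses, their severity, and how much she distorts probabilities.

Our first main result, Theorem~\ref{thm:main}, assumes that inverse marginal utility is convex. This holds under constant absolute risk aversion (CARA) and under constant relative risk aversion of at least one. It also imposes a shape condition on loss distributions, which several standard families satisfy. For every distribution of types, an optimal menu then exists, and each of its contracts has one of two forms:
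\begin{enumerate}
\item \textbf{Simple deductible contract.} The agent bears her loss up to a threshold and nothing beyond it.
\item \textbf{Limited-coverage deductible contract.} The agent bears her loss up to a threshold, a constant share of it up to a second threshold, and nothing beyond that.
\end{enumerate}
When utility is strictly concave, no other contracts are optimal.

The linear middle arm results from a conflict between the two stages of private information. To discourage other types from taking a contract, the insurer would like to make it generous at intermediate losses and less generous at small and large ones. This pushes the retained loss toward a convex shape. But an agent who learns her need privately can misreport it, which forces the retained loss to be concave. The insurer bends the contract as far as he can, and he stops at a straight line.

On the technical side, we never determine which incentive constraints bind. The insurer's problem is neither linear nor convex, so extreme-point and duality arguments are unavailable. Instead we modify one contract at a time. We replace its middle portion with a line chosen to preserve two moments of the holder's utility. The modification leaves the holder indifferent, makes the contract weakly worse for every other type, raises profit, and weakly lowers demand.

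Our second main result, Theorem~\ref{thm:sharp}, describes the limits of this characterization. All three arms are needed. If inverse marginal utility is not convex, the optimal contract can be strictly curved, so the condition on preferences is exact. Without a restriction on loss distributions, any contract between full insurance and no insurance can be uniquely optimal. We also identify a source of coinsurance. With expected utility and exponential losses, it never arises if only the frequency of losses is private, however tight the supply. It can arise with no supply constraint once severity is private too.

Finally, we consider two extensions. The first treats exact market clearing. Here our result is partial: it covers prices at which the insurer restrains demand, but only some of the prices at which he must stimulate it. The second treats a social planner and negotiated prices.

\paragraph{Related literature.} The closest paper is \citet{dh}, from which we take the model and the two contract forms. They derive these forms under dual utility, for a one-dimensional type, in a problem that replaces the ex-ante incentive constraints with an envelope condition. They note that expected utility would destroy the linearity on which their method rests. We remove these three restrictions. In exchange we restrict the shape of the loss distributions, which their result does not, and we work mainly with the capacity version of their market constraint.

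More broadly, the paper contributes to two strands of literature. The first concerns the form of insurance contracts. \citet{arrow} and \citet{raviv} derive deductibles and coinsurance under symmetric information. \citet{zeckhauser}, \citet{blomqvist}, \citet{mariordan}, \citet{dreze} and \citet{martinon} study ex-post moral hazard without adverse selection. \citet{stiglitz} and \citet{chadeschlee} study adverse selection with a single loss size. \citet{gmsz} allow random losses under dual utility, and \citet{andraos} characterize implementability in that framework on general type spaces. \citet{cmss} combine multidimensional types with moral hazard, taking an ordered family of contracts as given. We know of no earlier derivation of the three-arm form under expected utility with adverse selection.

The second strand is sequential screening \citep{courtyli}. \citet{battaglini} show that local incentive constraints often do not suffice in dynamic problems. \citet{krahmer} and \citet{lishi} study when fractional or random allocations are optimal. These papers assume quasi-linear payoffs.

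Two of our ideas have precedents elsewhere. That a binding concavity constraint can make a contract linear is the insight of \citet{bgs}, in a hidden-action model. Ranking two functions by matching moments and counting crossings is the method of \citet{karlin}. \citet{jewitt} brought related total-positivity arguments, together with curvature conditions on inverse marginal utility, into contract theory.

Section~\ref{sec:model} presents the model. Section~\ref{sec:menus} establishes Theorem~\ref{thm:main}, and Section~\ref{sec:sharp} establishes Theorem~\ref{thm:sharp}. Section~\ref{sec:ext} contains the extensions and Section~\ref{sec:conc} concludes. Proofs are in the appendices.

\section{Model}\label{sec:model}

\paragraph{Sequential Private Information.} There is a unit mass of agents. Each privately observes a \textit{risk type} $\theta$, drawn from an arbitrary distribution $F$ on a standard Borel space $\Theta$. Types need not be ordered. After contracting, she privately observes a \textit{valuation} $b\geq0$, which is her monetary loss if she goes without the service.

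\paragraph{Third-Party Services and the Agent's Ex-Post Payoff.} The service is divisible and sells at a price $p>0$. An agent who consumes a fraction $x\in[0,1]$ loses $(1-x)b$ plus what she pays. An agent with $b=0$ has suffered no adverse event and consumes nothing. An agent with $b\geq p$ buys whatever insurance does not cover, so she behaves as if $b=p$. We therefore truncate valuations at $p$ and write $H_\theta$ for their law on $[0,p]$. It has arbitrary masses at $0$ and $p$ and a positive continuous density $h_\theta$ on $(0,p)$.

\paragraph{The Agent's Ex-Ante Payoff.} Agents have initial wealth $w$ and a concave, continuously differentiable utility $u:(\underline{y},\infty)\to\mathbb{R}$ with $u'>0$, where $\underline y\geq-\infty$. Type $\theta$ has a probability distortion $g_\theta$. This is an increasing bijection of $[0,1]$ with a positive continuous derivative on $(0,1)$. Let $P_\theta$ be the law with distribution function $g_\theta(H_\theta([0,b]))$, and let $q_\theta$ be its density on $(0,p)$. Final wealth will be a non-increasing function $y$ of $b$, and its rank-dependent utility \citep{quiggin} is
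\[
U_\theta(y)=\int_{[0,p]}u(y(b))\,dP_\theta(b).
\]
Expected utility is the case $P_\theta=H_\theta$. Dual utility is the case of linear $u$.

An uninsured agent pays $p+\beta$ for the service, where $\beta\geq0$, and obtains utility $U_{NP}(\theta)$. We use only that $U_{NP}(\theta)$ lies between $u(w-p-\beta)$ and the utility of the profile $b\mapsto w-b$. We assume $w-2p-\beta>\underline y$. All objects indexed by $\theta$ are jointly Borel.

\paragraph{Insurance.} A risk-neutral monopolistic insurer (he) offers a menu of contracts. A contract consists of a premium $t\in\mathbb{R}$ and a set of items $(x,D)\in[0,1]\times\mathbb{R}_+$. An item entitles the agent to $x$ units at a unit price $D$. Once she knows $b$, she picks an item, or none, to minimize her loss. We denote the minimum by $L(b)$.

The \textit{simple deductible contract} $\{(1,D)\}$, with $D\in[0,p]$, has $L(b)=\min\{b,D\}$. The \textit{limited-coverage deductible contract} $\{(\alpha,D),(1,M)\}$ has
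\begin{equation}\label{eq:threearm}
L(b)=\min\{b,\ \alpha D+(1-\alpha)b,\ M\}=\alpha\min\{b,D\}+(1-\alpha)\min\{b,T\},
\end{equation}
where $\alpha\in(0,1)$, $0\leq D<T\leq p$ and $M=\alpha D+(1-\alpha)T$. Here $D$ is the deductible, $1-\alpha$ is the coinsurance rate and $M$ is the out-of-pocket maximum. We call a contract \textbf{three-arm} if its loss function has either form.

\paragraph{The Service Market.} Total demand may not exceed the supply $S$ available at price $p$, as in Section 5.2 of \citet{dh}. We assume $S\geq\int H_\theta(\{p\})\,dF$, so that offering no coverage is feasible. When $S=1$ the constraint is vacuous and the insurer is a price taker.

\paragraph{Regular Economies.} A \textit{severity index} is a continuous function $\tau$ on $[0,p]$ that is $C^2$ with $\tau'>0$ on $(0,p)$. Write $r=-\tau''/\tau'$. Let $\K(\tau)$ be the convex cone of $C^2$ functions $N$ on $(0,p)$ with
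\[
N\geq0,\qquad 2N'+rN\leq0,\qquad N''+rN'\geq0.
\]
For $\tau(b)=b$ these are the non-negative, non-increasing convex functions. Define
\[
\kappa_\theta(b)=\frac{2h_\theta(b)-(p-b)h_\theta'(b)}{q_\theta(b)},\qquad \zeta_\theta(b)=-\frac{h_\theta'(b)}{q_\theta(b)}.
\]
We show below that these are the cost and the demand created by raising the agent's wealth at $b$, per unit of decision weight. The economy is \textbf{regular} if, for each $\theta$, the density $h_\theta$ is $C^1$ and there is a severity index $\tau_\theta$ such that:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} for every $s\in\Theta$, the ratio $q_s/q_\theta$ is a convex function of $\tau_\theta$ on $(0,p)$;
\item\label{R2} $\kappa_\theta$ and $\zeta_\theta$ belong to $\K(\tau_\theta)$.
\end{enumerate}

\begin{proposition}\label{prop:regular}
The following economies are regular.
\begin{enumerate}[label=(\arabic*)]
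\item \textbf{Proportional hazards.} Before truncation, $\Pr_\theta(b>v)=\pi_\theta e^{-\rho_\theta\Lambda(v)}$, where $\Lambda(v)=v^k$ with $0<k\leq1$ (exponential, Weibull) or $\Lambda(v)=\log(1+v/\sigma)$ with $\sigma>0$ (Pareto). The distortion is $g_\theta(v)=1-(1-v)^{\gamma_\theta}$. The parameters $\pi_\theta\in(0,1]$, $\rho_\theta>0$ and $\gamma_\theta\in(0,1]$ vary arbitrarily across types.
\item \textbf{Exponential families.} Agents maximize expected utility and $h_\theta(b)=A_\theta e^{-\rho_\theta b}h_0(b)$, where $\rho_\theta\geq0$ and $-h_0'/h_0$ is $C^2$, non-negative, non-increasing and convex. This includes uniform densities and gamma densities with a common shape parameter of at most one.
\item \textbf{Totally positive families.} Agents maximize expected utility, $\Theta$ is an interval, and $h_\theta(b)$ is totally positive of order three. The score $\partial_\theta\log h_\theta$ is a convex severity index, and $-h_\theta'/h_\theta$ is $C^2$, non-negative, non-increasing and convex.
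\end{enumerate}
\end{proposition}
The proof is in Appendix~\ref{app:model}.

\subsection{Discussion of the Model}

\paragraph{What Regularity Restricts.} Regularity does not involve $F$, and it places no restriction on the masses at $0$ and $p$. It is thus unrelated to the monotonicity of virtual values, and it permits bunching and binding constraints between distant types. Condition~\ref{R2} does require densities to be non-increasing below the service price.

\paragraph{Risk Preferences.} For $u\in C^3$ with $u''<0$, convexity of $1/u'$ means that $-u'''/u''\leq2(-u''/u')$: absolute prudence is at most twice absolute risk aversion. The function $u$ is common to all types. Private differences in risk attitude enter through $g_\theta$, and our results do not cover private differences in the curvature of $u$.

\section{Optimal Insurance Menus}\label{sec:menus}

We call a menu \textit{implementable} if it is incentive compatible and individually rational. It is \textit{optimal} if it maximizes profit among implementable menus that respect the supply constraint.

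\begin{theorem}\label{thm:main}
Suppose that the economy is regular and that $1/u'$ is convex. For every distribution of types $F$:
\begin{enumerate}[label=(\arabic*)]
\item Every implementable menu can be replaced by an implementable menu of three-arm contracts under which each type has the same utility, yields weakly more profit, and has weakly lower demand.
\item An optimal menu exists and can be chosen to consist of three-arm contracts.
\item If $u$ is strictly concave, every optimal menu gives $F$-almost every type a three-arm contract.
\end{enumerate}
\end{theorem}

The proof has three steps.
\begin{enumerate}[label=\textbf{Step \arabic*:},leftmargin=*]
\item \textbf{Contracts as wealth profiles.} We summarize a contract by the final wealth it delivers at each valuation, and we state the insurer's problem in these terms.
\item \textbf{Matching two moments.} We associate with each profile a unique three-arm profile that has the same endpoints and the same two moments of utility.
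\item \textbf{Incentives, profit and demand.} We show that this replacement preserves every constraint and raises profit. Existence then reduces to a compactness argument in four parameters.
\end{enumerate}
The formal proofs are in Appendix~\ref{app:menus}.

\subsection{Implementable Menus and the Insurer's Problem}

The \textit{wealth profile} of a contract is $y(b)=w-t-L(b)$. Let $\Y$ be the set of convex, non-increasing, $1$-Lipschitz functions from $[0,p]$ to $(\underline y,\infty)$. The agent faces no risk when she picks an item, so the ex-post analysis of \citet[Lemmas 1--3]{dh} applies under our preferences. We restate it in the form we need.

\begin{lemma}\label{lem:profiles}
The wealth profiles of contracts are exactly the elements of $\Y$. When type $\theta$ holds $y$, the insurer's expected profit and her expected demand are
\begin{align*}
R_\theta(y)&=\int_{[0,p]}\bigl(w-b-y(b)\bigr)\,dH_\theta(b)-\int_0^p\bigl(1+y'(b)\bigr)(p-b)h_\theta(b)\,db,\\
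Q_\theta(y)&=H_\theta(\{p\})+\int_0^p\bigl(1+y'(b)\bigr)h_\theta(b)\,db.
\end{align*}
\end{lemma}

A menu is a Borel map $\theta\mapsto y_\theta\in\Y$, and the insurer solves
\begin{align}
\max\quad&\int R_\theta(y_\theta)\,dF(\theta)\tag{$P$}\label{P}\\
\text{s.t.}\quad&U_\theta(y_\theta)\geq U_\theta(y_s)\quad\text{for all }\theta,s\in\Theta,\tag{$IC$}\label{IC}\\
&U_\theta(y_\theta)\geq U_{NP}(\theta)\quad\text{for all }\theta\in\Theta,\tag{$IR$}\label{IR}\\
&\int Q_\theta(y_\theta)\,dF(\theta)\leq S.\tag{$CAP$}\label{CAP}
\end{align}

\subsection{Matching Two Moments}

\begin{lemma}\label{lem:match}
Fix a type $\theta$, a severity index $\tau_\theta$ and a profile $y\in\Y$. There is exactly one three-arm profile $\ty$ with $\ty(0)=y(0)$ and $\ty(p)=y(p)$ such that $V=u(\ty)-u(y)$ satisfies
\begin{equation}\label{eq:moments}
\int_0^pV\,q_\theta\,db=0,\qquad\int_0^p\tau_\theta V\,q_\theta\,db=0.
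\end{equation}
If $\varphi$ is a convex function of $\tau_\theta$ on $(0,p)$ and $\varphi Vq_\theta$ is integrable, then
\begin{equation}\label{eq:convex}
\int_0^p\varphi V\,q_\theta\,db\leq0.
\end{equation}
\end{lemma}

Figure~\ref{fig} shows the construction. The new contract is better for the agent on an intermediate interval and weakly worse on both sides of it. Given \eqref{eq:moments}, such a change is weakly negative under any convex weighting.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=8cm,y=7cm]
\draw[->] (0,0)--(1.08,0) node[right]{$b$};
\draw[->] (0,0)--(0,0.58) node[above]{$L(b)$};
\draw[thick,dashed,domain=0:1,samples=60] plot (\x,{\x-\x*\x/2});
\draw[thick,blue] (0,0)--(0.211,0.211)--(0.789,0.5)--(1,0.5);
\draw[dotted] (0.211,0.211)--(0.211,0) node[below]{$D$};
\draw[dotted] (0.789,0.5)--(0.789,0) node[below]{$T$};
\draw[dotted] (1,0.5)--(1,0) node[below]{$p$};
\draw[dotted] (0.789,0.5)--(0,0.5) node[left]{$M$};
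\end{tikzpicture}
\caption{A loss function (dashed) and its three-arm replacement (solid).}\label{fig}
\end{figure}

\subsection{Incentives, Profit and Demand}

The moments in \eqref{eq:moments} are measured in utility, while profit is measured in money. The conversion rate at $b$ is $m(b)=1/u'(\ty(b))$. When $1/u'$ is convex, $m$ is convex and non-increasing, because $\ty$ is. The cone $\K(\tau)$ is designed so that multiplying by such a rate preserves convexity.

\begin{lemma}\label{lem:cone}
If $N\in\K(\tau)$ and $m:[0,p]\to\mathbb{R}_+$ is continuous, convex and non-increasing, then $Nm$ is a convex function of $\tau$.
\end{lemma}

Inequality \eqref{eq:convex} can therefore be applied to the likelihood ratios of other types, to cost, and to demand.

\begin{lemma}[Replacement]\label{lem:replace}
Under the assumptions of Theorem~\ref{thm:main}, the profile $\ty$ of Lemma~\ref{lem:match} satisfies:
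\begin{enumerate}[label=(\arabic*)]
\item $U_\theta(\ty)=U_\theta(y)$, and $U_s(\ty)\leq U_s(y)$ for every $s\in\Theta$.
\item $R_\theta(\ty)-R_\theta(y)=-\int_0^p(\ty-y)\kappa_\theta q_\theta\,db$ and $Q_\theta(\ty)-Q_\theta(y)=\int_0^p(\ty-y)\zeta_\theta q_\theta\,db$.
\item If $N\in\K(\tau_\theta)$ is a linear combination of $\kappa_\theta$ and $\zeta_\theta$, then $\int_0^p(\ty-y)Nq_\theta\,db\leq0$. The inequality is strict if $u$ is strictly concave, $N>0$ and $\ty\neq y$.
\end{enumerate}
\end{lemma}

Suppose that every type's contract is replaced in this way. Each type values her own contract as before and every other contract weakly less. All incentive constraints therefore survive, whichever of them were binding.

\section{Scope of the Characterization}\label{sec:sharp}

In this section agents maximize expected utility. A \textit{two-type economy} has $\beta=0$, $S=1$, and types $1$ and $2$ of positive mass, with $H_2$ first-order stochastically dominating $H_1$. Its description includes the initial wealth $w$. A loss function is \textit{uniquely optimal} in such an economy if an optimal menu exists and every optimal menu assigns that loss function to type $1$.

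\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item For all $0<D<T<p$ and $\alpha\in(0,1)$, the loss function \eqref{eq:threearm} is uniquely optimal in some regular two-type economy with CARA utility.
\item Let $u\in C^3$ with $u''<0$, and suppose that $1/u'$ is not convex. Then, for some price $p$, a strictly concave loss function is uniquely optimal in some regular two-type economy with utility $u$.
\item Let $u$ be any CARA utility. Every loss function with $0<L(p)<p$ is uniquely optimal in some two-type economy with utility $u$, not necessarily regular.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. We start from an economy with a single loss size, as in \citet{stiglitz}, and add a small mass of intermediate valuations. The masses at $0$ and $p$ determine the endpoints of the low-risk contract, and the added densities determine its shape between them.

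A strictly concave loss function requires a continuum of items. Theorems~\ref{thm:main} and~\ref{thm:sharp} thus identify exactly which preferences deliver simple contracts.

\begin{corollary}\label{cor:iff}
Let $u\in C^3$ with $u''<0$. Optimal menus give almost every type a three-arm contract, in every regular economy and at every price, if and only if absolute prudence is everywhere at most twice absolute risk aversion.
\end{corollary}

\paragraph{The Source of Coinsurance.} In the relaxed dual-utility problem of \citet{dh}, limited coverage is needed only to satisfy the market constraint. The next result shows that it can have a different origin under expected utility.

\begin{proposition}\label{prop:source}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Let $u$ be strictly concave. Suppose that, before truncation, $\Pr_\theta(b>v)=\pi_\theta(1-G(v))$, where $G$ has a positive, $C^1$, log-convex density on $(0,\infty)$. Then, for every $F$ and $S$, every optimal menu gives almost every type a simple deductible contract.
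\item Let $u$ be any CARA utility and let $\alpha\in(0,1)$. Pure coinsurance, $L(b)=(1-\alpha)b$, is uniquely optimal in some two-type economy with $\Pr_i(b>v)=\pi_ie^{-\rho_iv}$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:sharp}. When types differ only in frequency, they rank contracts with a common premium in the same way. The shape of coverage then cannot screen them, and a deductible is best for both cost and demand. When types differ in severity, the riskier type cares relatively more about large losses. Coinsurance deters her by moving coverage from large losses to small ones.

\section{Extensions}\label{sec:ext}

\subsection{Exact Market Clearing}

The baseline model of \citet{dh} requires demand to equal supply. Our replacement may lower demand, which matters if the insurer is stimulating demand to sustain a high price. To measure how much it matters, suppose that each unit of unused supply costs him $\lambda\geq0$. Up to a constant, he then solves
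\begin{equation}
\max\ \int\bigl[R_\theta(y_\theta)+\lambda Q_\theta(y_\theta)\bigr]\,dF(\theta)\quad\text{subject to \eqref{IC}, \eqref{IR} and \eqref{CAP}.}\tag{$P_\lambda$}\label{Pl}
\end{equation}
An optimal market-clearing menu solves \eqref{Pl} exactly when no reduction in demand would raise profit by more than $\lambda$ per unit.

\begin{corollary}\label{cor:clear}
Maintain the assumptions of Theorem~\ref{thm:main} and let $u$ be strictly concave. If $\kappa_\theta-\lambda\zeta_\theta$ is positive and belongs to $\K(\tau_\theta)$ for all $\theta$, then every solution of \eqref{Pl} gives almost every type a three-arm contract.
\end{corollary}

Indeed, Lemma~\ref{lem:replace} with $N=\kappa_\theta-\lambda\zeta_\theta$ shows that the replacement strictly raises $R_\theta+\lambda Q_\theta$ whenever it changes a contract. By Theorem~\ref{thm:main}(1), it preserves the constraints.

The hypothesis always holds for $\lambda=0$, which covers every price at which the insurer would not gain from lower demand. With expected utility and exponential severities, $\kappa_\theta-\lambda\zeta_\theta=2+\rho_\theta(p-\lambda-b)$. The hypothesis then holds as long as $\lambda$ is at most twice each type's mean severity. If the insurer can buy and discard services, the relevant value is $\lambda=p$. With uniform densities, $\zeta_\theta=0$ and the replacement leaves demand unchanged, so it preserves market clearing at every price. For larger values of $\lambda$ in general regular economies, the form of optimal contracts remains open.

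\subsection{Social Planner and Negotiated Prices}

Part (1) of Theorem~\ref{thm:main} does not refer to the insurer's objective. It therefore applies to any planner whose objective depends on the agents' utilities and is non-decreasing in profit. Arbitrary welfare weights, a budget constraint and minimum utility levels can all be included. If $u$ is strictly concave and the planner strictly values revenue, almost all of his contracts must be three-arm. Likewise, Theorem~\ref{thm:main} holds for every pair $(p,S)$ that satisfies our assumptions. It therefore describes the insurer's menu when the price and the capacity are first negotiated with a provider, whatever the bargaining weights.

\section{Conclusion}\label{sec:conc}

Piecewise linear insurance does not require preferences that are linear in money. When agents learn their needs privately and prudence is moderate, a deductible, one coinsurance rate and an out-of-pocket maximum are exactly optimal in a class of standard loss models. This holds for every distribution of types and with all incentive constraints in force. In these models, restricting attention to three-arm plans involves no loss. Our results do not determine which type receives which plan. They also leave open the case in which the curvature of utility is private.

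\begin{thebibliography}{99}
\small
\bibitem[Andraos and Ghossoub(2026)]{andraos} Andraos, M. and M. Ghossoub (2026). Implementability in insurance markets with adverse selection. arXiv:2609.31959.
\bibitem[Arrow(1963)]{arrow} Arrow, K. J. (1963). Uncertainty and the welfare economics of medical care. \textit{American Economic Review} 53, 941--973.
\bibitem[Artstein(1979)]{artstein} Artstein, Z. (1979). A note on Fatou's lemma in several dimensions. \textit{Journal of Mathematical Economics} 6, 277--282.
\bibitem[Barron et~al.(2020)]{bgs} Barron, D., G. Georgiadis and J. Swinkels (2020). Optimal contracts with a risk-taking agent. \textit{Theoretical Economics} 15, 715--761.
\bibitem[Battaglini and Lamba(2019)]{battaglini} Battaglini, M. and R. Lamba (2019). Optimal dynamic contracting: The first-order approach and beyond. \textit{Theoretical Economics} 14, 1435--1482.
\bibitem[Blomqvist(1997)]{blomqvist} Blomqvist, \AA. (1997). Optimal non-linear health insurance. \textit{Journal of Health Economics} 16, 303--321.
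\bibitem[Chade et~al.(2022)]{cmss} Chade, H., V. Marone, A. Starc and J. Swinkels (2022). Multidimensional screening and menu design in health insurance markets. NBER Working Paper 30542.
\bibitem[Chade and Schlee(2012)]{chadeschlee} Chade, H. and E. Schlee (2012). Optimal insurance with adverse selection. \textit{Theoretical Economics} 7, 571--607.
\bibitem[Courty and Li(2000)]{courtyli} Courty, P. and H. Li (2000). Sequential screening. \textit{Review of Economic Studies} 67, 697--717.
\bibitem[Di~Giovan~Paolo and Higueras(2025)]{dh} Di Giovan Paolo, A. and J. Higueras (2025). Price impact of insurance. arXiv:2503.01780.
\bibitem[Dr\`eze and Schokkaert(2013)]{dreze} Dr\`eze, J. and E. Schokkaert (2013). Arrow's theorem of the deductible: Moral hazard and stop-loss in health insurance. \textit{Journal of Risk and Uncertainty} 47, 147--163.
\bibitem[Gershkov et~al.(2023)]{gmsz} Gershkov, A., B. Moldovanu, P. Strack and M. Zhang (2023). Optimal insurance: Dual utility, random losses, and adverse selection. \textit{American Economic Review} 113, 2581--2614.
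\bibitem[Jewitt(1988)]{jewitt} Jewitt, I. (1988). Justifying the first-order approach to principal-agent problems. \textit{Econometrica} 56, 1177--1190.
\bibitem[Karlin and Novikoff(1963)]{karlin} Karlin, S. and A. Novikoff (1963). Generalized convex inequalities. \textit{Pacific Journal of Mathematics} 13, 1251--1279.
\bibitem[Kechris(1995)]{kechris} Kechris, A. (1995). \textit{Classical Descriptive Set Theory}. Springer.
\bibitem[Kr\"ahmer and Strausz(2017)]{krahmer} Kr\"ahmer, D. and R. Strausz (2017). Sequential versus static screening: An equivalence result. \textit{Games and Economic Behavior} 106, 317--328.
\bibitem[Li and Shi(2025)]{lishi} Li, H. and X. Shi (2025). Stochastic sequential screening. University of Toronto Working Paper 793.
\bibitem[Ma and Riordan(2002)]{mariordan} Ma, C. A. and M. Riordan (2002). Health insurance, moral hazard, and managed care. \textit{Journal of Economics and Management Strategy} 11, 81--107.
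\bibitem[Martinon et~al.(2018)]{martinon} Martinon, P., P. Picard and A. Raj (2018). On the design of optimal health insurance contracts under ex post moral hazard. \textit{Geneva Risk and Insurance Review} 43, 137--185.
\bibitem[Quiggin(1982)]{quiggin} Quiggin, J. (1982). A theory of anticipated utility. \textit{Journal of Economic Behavior and Organization} 3, 323--343.
\bibitem[Raviv(1979)]{raviv} Raviv, A. (1979). The design of an optimal insurance policy. \textit{American Economic Review} 69, 84--96.
\bibitem[Stiglitz(1977)]{stiglitz} Stiglitz, J. (1977). Monopoly, non-linear pricing and imperfect information: The insurance market. \textit{Review of Economic Studies} 44, 407--430.
\bibitem[Yaari(1987)]{yaari} Yaari, M. (1987). The dual theory of choice under risk. \textit{Econometrica} 55, 95--115.
\bibitem[Zeckhauser(1970)]{zeckhauser} Zeckhauser, R. (1970). Medical insurance: A case study of the tradeoff between risk spreading and appropriate incentives. \textit{Journal of Economic Theory} 2, 10--26.
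\end{thebibliography}

\appendix

\section{Proofs of Results in Section~\ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Fix $\theta$. Write $\eta=-h_\theta'/h_\theta$ and $n=2+(p-b)\eta$, so that $\kappa_\theta=n\,h_\theta/q_\theta$ and $\zeta_\theta=\eta\,h_\theta/q_\theta$. Differentiation gives
\[
2n'+rn=2(r-\eta)+(p-b)(2\eta'+r\eta),\qquad n''+rn'=-(2\eta'+r\eta)+(p-b)(\eta''+r\eta').
\]
Hence
\begin{equation}\label{eq:eta}
\eta\in\K(\tau)\ \text{ and }\ \eta\geq r\quad\Longrightarrow\quad n\in\K(\tau).
\end{equation}

\textit{Part (1).} Take $\tau_\theta=\Lambda$. The density $q_\theta$ is proportional to $\Lambda'e^{-\gamma_\theta\rho_\theta\Lambda}$. Each ratio $q_s/q_\theta$ is therefore an exponential function of $\Lambda$, which gives \ref{R1}.

Write $\Lambda'=Cv^{-j}$, where $(v,j)=(b,1-k)$ in the Weibull case and $(v,j)=(b+\sigma,1)$ in the Pareto case. Then $r=j/v$ and $\eta=j/v+\rho_\theta Cv^{-j}\geq r$. For $N=v^{-i}$,
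\[
2N'+rN=(j-2i)v^{-i-1},\qquad N''+rN'=i(i+1-j)v^{-i-2}.
\]
Since $0\leq j\leq1$, both $v^{-1}$ and $v^{-j}$ belong to $\K(\Lambda)$. So does $\eta$, and so does $n$ by \eqref{eq:eta}.

Finally, $\phi=h_\theta/q_\theta$ is proportional to $e^{-(1-\gamma_\theta)\rho_\theta\Lambda}$, so $\phi'\leq0$ and $\phi''+r\phi'\geq0$. Every $N\in\K(\Lambda)$ has $N'\leq0$, because $r\geq0$. Thus
\begin{align*}
2(N\phi)'+rN\phi&=\phi(2N'+rN)+2N\phi'\leq0,\\
(N\phi)''+r(N\phi)'&=\phi(N''+rN')+N(\phi''+r\phi')+2N'\phi'\geq0.
\end{align*}
Taking $N=n$ and $N=\eta$ gives \ref{R2}.

\textit{Parts (2) and (3).} Take $\tau_\theta(b)=b$ in part (2) and $\tau_\theta=\partial_\theta\log h_\theta$ in part (3). In both cases $q_\theta=h_\theta$, $r\leq0$, and $\eta$ is non-negative, non-increasing and convex. So $\eta\in\K(\tau_\theta)$, and \ref{R2} follows from \eqref{eq:eta}.

In part (2), $h_s/h_\theta$ is exponential in $b$, which gives \ref{R1}. In part (3), total positivity gives $\det[h_{\theta_i}(b_j)]\geq0$ whenever $\theta_1<\theta_2<\theta_3$ and $b_1<b_2<b_3$. A cyclic permutation of the rows preserves the determinant. It is therefore non-negative for rows $(\theta',\theta'',s)$ whenever $\theta'<\theta''$ and $s\notin[\theta',\theta'']$. Subtract the first row from the second and divide by $\theta''-\theta'$. Let one of $\theta',\theta''$ equal $\theta\neq s$ and let the other tend to $\theta$. After dividing column $j$ by $h_\theta(b_j)$, we find that the determinant with rows $1$, $\tau_\theta$ and $h_s/h_\theta$ is non-negative. This is \ref{R1}.
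\end{proof}

\section{Proofs of Results in Section~\ref{sec:menus}}\label{app:menus}

\begin{proof}[Proof of Lemma~\ref{lem:profiles}]
On $[0,p]$, the loss $L$ is the lower envelope of the function $b$ and the affine functions $xD+(1-x)b$ given by the items. It is therefore concave, non-decreasing and $1$-Lipschitz, with $L(0)=0$. Conversely, take any such $L$. Each supporting line with slope $1-x\in[0,1)$ has a non-negative intercept, which we can write as $xD$. These items generate $L$.

Wherever $L$ is differentiable in $(0,p)$, the chosen line is tangent to it. The agent thus consumes $x(b)=1-L'(b)=1+y'(b)$, which gives $Q_\theta$. The insurer pays $x(p-D)=x(b)(p-b)+b-L(b)$. He pays nothing at $b=0$ and $p-L(p)$ at $b=p$. Subtracting expected payments from $t$ and using $t+L=w-y$ gives $R_\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
We drop the subscript $\theta$. Let $\check y(b)=\max\{y(0)-b,\,y(p)\}$, so that $\check y\leq y$. The three-arm profiles with the same endpoints as $y$ are the functions $\max\{\check y,l\}$, where $l$ is affine, $l(0)\leq y(0)$ and $l(p)\leq y(p)$. If the slope of $l$ is outside $(-1,0)$, then $l\leq\check y$ and the profile is the simple deductible $\check y$.

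We will use the following observation.
\begin{quote}
($*$) Suppose that a continuous function $V$ satisfies \eqref{eq:moments}, and that for some $b_0\in[0,p]$ it is non-negative on one side of $b_0$ and non-positive on the other. Then $V=0$.
\end{quote}
This holds because $(\tau-\tau(b_0))Vq$ has constant sign and zero integral.

\textbf{Existence.} If $y=\check y$, take $\ty=y$. Otherwise, for $c\geq0$ and $a\in[0,1]$, let $l_{c,a}$ be the affine function with
\[
l_{c,a}(0)=y(0)-c(1-a),\qquad l_{c,a}(p)=y(p)-ca.
\]
Set $z_{c,a}=\max\{\check y,l_{c,a}\}$ and $I(c,a)=\int_0^p[u(z_{c,a})-u(y)]\,q\,db$.

The function $I$ is continuous, and it is non-increasing in $c$. Since $l_{0,a}$ is the secant of the convex function $y$, we have $I(0,a)\geq0$. As $c\to\infty$, $z_{c,a}\to\check y$ pointwise, so $I(c,a)$ has a negative limit. At a zero of $I(\cdot,a)$ we have $z_{c,a}\neq\check y$. Hence $l_{c,a}>\check y$ on an interval, and $I(\cdot,a)$ is strictly decreasing near that zero. The zero $c(a)$ is therefore unique. It is continuous in $a$, because the strict signs of $I$ above and below $c(a)$ persist when $a$ changes slightly.

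Let $V_a=u(z_{c(a),a})-u(y)$ and $J(a)=\int_0^p\tau V_a\,q\,db$. Since $\check y\leq y$, the function $V_a$ is positive exactly where the concave function $l_{c(a),a}-y$ is positive. This set is an open interval, possibly empty. For $a=1$ the concave function vanishes at $0$, so the interval has the form $(0,b_0)$ with $b_0\in[0,p]$. Then
\[
J(1)=\int_0^p(\tau-\tau(b_0))V_1\,q\,db\leq0.
\]
Symmetrically, $J(0)\geq0$. By continuity $J(a)=0$ for some $a$, and $\ty=z_{c(a),a}$ satisfies \eqref{eq:moments}.

\textbf{Uniqueness.} The difference of two affine functions changes sign at most once. The same is then true of $u(\max\{\check y,l_1\})-u(\max\{\check y,l_2\})$. If both profiles satisfy \eqref{eq:moments}, they coincide by ($*$).

\textbf{Inequality \eqref{eq:convex}.} Suppose that $V\neq0$. We saw that $\{V>0\}$ is an interval $(b_1,b_2)$, and ($*$) implies $0<b_1<b_2<p$. Let $\bar\varphi$ be the affine function of $\tau$ that agrees with $\varphi$ at $b_1$ and $b_2$. By convexity, $\varphi-\bar\varphi$ is non-positive on $(b_1,b_2)$ and non-negative elsewhere. Hence $(\varphi-\bar\varphi)V\leq0$. Moreover, $\int\bar\varphi Vq\,db=0$ by \eqref{eq:moments}. Adding the two gives \eqref{eq:convex}.
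\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
A $C^2$ function $f$ is convex in $\tau$ if and only if $f''+rf'\geq0$. This proves the claim for constant $m$. Next let $m(b)=(d-b)^+$ with $d\in(0,p]$. On $(0,d)$,
\[
(Nm)''+r(Nm)'=(d-b)(N''+rN')-(2N'+rN)\geq0.
\]
If $d<p$, then $Nm$ vanishes beyond $d$, and its derivative jumps from $-N(d)\leq0$ to $0$ at $d$. So $Nm$ is convex in $\tau$. A general $m$ is the uniform limit of its piecewise linear interpolants, which are non-negative combinations of these two kinds of functions. Convexity is preserved under such combinations and under pointwise limits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:replace}]
Write $\Delta=\ty-y$ and $V=u(\ty)-u(y)$. Both are Lipschitz and vanish at $0$ and $p$, so the masses at those points play no role.

\textit{Part (1).} We have $U_s(\ty)-U_s(y)=\int_0^p(q_s/q_\theta)Vq_\theta\,db$. This is zero for $s=\theta$ by \eqref{eq:moments}. It is non-positive for every $s$ by \ref{R1} and \eqref{eq:convex}.

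\textit{Part (2).} Since $\zeta_\theta\geq0$, the density $h_\theta$ is non-increasing. It follows that $bh_\theta(b)\leq\int_0^bh_\theta\to0$ as $b\to0$, and that $\int_0^pb\,|h_\theta'|\,db\leq1$. So all integrals below converge, and the boundary terms vanish when we integrate by parts:
\begin{align*}
R_\theta(\ty)-R_\theta(y)&=-\int_0^p\Delta h_\theta\,db-\int_0^p\Delta'(p-b)h_\theta\,db=-\int_0^p\Delta\bigl[2h_\theta-(p-b)h_\theta'\bigr]\,db,\\
Q_\theta(\ty)-Q_\theta(y)&=\int_0^p\Delta'h_\theta\,db=-\int_0^p\Delta h_\theta'\,db.
\end{align*}

\textit{Part (3).} Let $m=1/u'(\ty)$. The function $1/u'$ is non-decreasing and convex, and $\ty$ is non-increasing and convex. So $m$ is positive, continuous, non-increasing and convex. Concavity of $u$ gives $u(y)\leq u(\ty)-u'(\ty)\Delta$, that is,
\begin{equation}\label{eq:tangent}
\Delta\leq mV.
\end{equation}
By Lemma~\ref{lem:cone} and \eqref{eq:convex},
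\[
\int_0^p\Delta Nq_\theta\,db\leq\int_0^p(Nm)Vq_\theta\,db\leq0.
\]
If $u$ is strictly concave, \eqref{eq:tangent} is strict wherever $\Delta\neq0$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Parts (1) and (3).} Take an implementable menu $(y_\theta)$, and let $\ty_\theta$ be the replacement of $y_\theta$ for type $\theta$. The conditions of Lemma~\ref{lem:match} define a Borel subset of $\Theta\times C[0,p]$. By uniqueness, this set is the graph of $\theta\mapsto\ty_\theta$. A map between standard Borel spaces with a Borel graph is Borel \citep[Theorem 14.12]{kechris}, so $(\ty_\theta)$ is a menu. By Lemma~\ref{lem:replace}(1), for all $\theta$ and $s$,
\[
U_\theta(\ty_\theta)=U_\theta(y_\theta)\geq U_\theta(y_s)\geq U_\theta(\ty_s).
\]
The new menu is thus implementable and gives the same utilities. Parts (2) and (3) of the lemma, with $N=\kappa_\theta$ and $N=\zeta_\theta$, give $R_\theta(\ty_\theta)\geq R_\theta(y_\theta)$ and $Q_\theta(\ty_\theta)\leq Q_\theta(y_\theta)$. This proves part (1).

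Now let $u$ be strictly concave. Since $\kappa_\theta\geq2h_\theta/q_\theta>0$, profit rises strictly for every type with $\ty_\theta\neq y_\theta$. In an optimal menu these types must have measure zero, which proves part (3).

\textit{Part (2).} The menu with no coverage and a zero premium is feasible and earns zero. By part (1), there is a maximizing sequence of feasible three-arm menus with non-negative profits.

Premiums in these menus lie in $[-p,p+\beta]$. The upper bound follows from \eqref{IR}, since $u(w-t)\geq U_{NP}(\theta)\geq u(w-p-\beta)$. If some premium were below $-p$, every type could secure more than $u(w)$. Every type would then pay a negative premium, and profit would be negative.

We can therefore describe contracts by points of the compact set
\[
A=\{(t,\alpha,D,T):\ t\in[-p,p+\beta],\ \alpha\in[0,1],\ 0\leq D\leq T\leq p\},
\]
using the last expression in \eqref{eq:threearm}. We represent simple deductibles by $\alpha=1$ and $T=D$, so that the $k$th menu is a Borel map $a_k:\Theta\to A$. The functions $U_\theta$, $R_\theta$ and $Q_\theta$ are continuous on $A$, Borel in $\theta$, and uniformly bounded. Let $C_k$ be the closure of $a_k(\Theta)$, and let
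\[
f_k(\theta)=\bigl(a_k(\theta),\ R_\theta(a_k(\theta)),\ Q_\theta(a_k(\theta))\bigr).
\]
Along a subsequence, $\int f_k\,dF$ converges and $C_k$ converges in the Hausdorff metric to a compact set $C$.

We use Fatou's lemma in several dimensions \citep{artstein}. It states that if $f_k$ is a uniformly integrable sequence of maps from a probability space into $\mathbb{R}^n$ whose integrals converge, then there is an integrable $f$ such that $f(\theta)$ is a limit point of $(f_k(\theta))$ almost everywhere and $\int f=\lim\int f_k$.

Let $a(\theta)$ be the component of $f(\theta)$ in $A$. Outside a Borel null set, $a(\theta)\in C$, and by continuity the other components are $R_\theta(a(\theta))$ and $Q_\theta(a(\theta))$. For every $\theta$, \eqref{IC} and \eqref{IR} give
\[
U_{NP}(\theta)\leq U_\theta(a_k(\theta))=\max_{C_k}U_\theta\ \longrightarrow\ \max_CU_\theta.
\]
So $a(\theta)$ maximizes $U_\theta$ over $C$ outside the null set. On the null set, redefine $a(\theta)$ as a Borel selection of maximizers, which exists by the measurable maximum theorem. The resulting menu is implementable, satisfies \eqref{CAP}, and attains the supremum of \eqref{P}.
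\end{proof}

\section{Proofs of Results in Section~\ref{sec:sharp}}\label{app:sharp}

Throughout this appendix, $u$ is strictly concave and agents maximize expected utility. In a two-type economy, $R_i(z)$ equals a constant minus
\[
C_i(z)=\int_{[0,p]}z\,dH_i+\int_0^pz'(p-b)h_i\,db.
\]
If $h_1$ is $C^1$ on $[0,p]$, integration by parts gives $C_1(z)=\int z\,dK$. Here $K$ is the signed measure with density $2h_1-(p-b)h_1'$, mass $H_1(\{0\})-ph_1(0)$ at $0$, and mass $H_1(\{p\})$ at $p$.

In the next two lemmas we fix $y\in\Y$ with
\[
0<y(0)-y(p)<p,\qquad y(p)-2p>\underline y.
\]
We write $m_0=1/u'(y(0))$ and $m_p=1/u'(y(p))$, so that $m_0>m_p$.

\begin{lemma}\label{lem:verify}
For small $\varepsilon>0$, let $H_1$ and $H_2$ be laws that depend on $\varepsilon$. Suppose that, as $\varepsilon\to0$, they converge in total variation to laws on $\{0,p\}$ with masses $0<\bar\pi_1<\bar\pi_2<1$ at $p$. Suppose also that for each $\varepsilon$ there are $\mu_1,\mu_2>0$ such that $W=\mu_1H_1-\mu_2H_2$ is a non-negative measure with positive density on $(0,p)$, and
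\begin{equation}\label{eq:foc}
\int(z-y)\,u'(y)\,dW\leq C_1(z)-C_1(y)\qquad\text{for all }z\in\Y.
\end{equation}
Then, for small $\varepsilon$, there is a two-type economy with these laws in which the loss function $y(0)-y$ is uniquely optimal.
\end{lemma}

\begin{proof}
Since $\bar\pi_2>\bar\pi_1$, $H_2$ dominates $H_1$ for small $\varepsilon$. Choose $w\in[y(p),y(0)+p]$ so that $U_{NP}(1)=\int u(w-b)\,dH_1$ equals $U_1(y)$.

\textbf{Step 1: The contract for type 2.} Minimize $C_2(z)$ over $z\in\Y$ subject to $U_2(z)\geq U_2(y)$. Subtracting a constant lowers cost, so we may impose equality. Such profiles take the value $c=u^{-1}(U_2(y))$ somewhere and stay within $p$ of it. They form a compact set on which $C_2$ is continuous, because uniform convergence of convex functions implies almost-everywhere convergence of their derivatives. So a minimizer $y_2$ exists. The program is convex and strictly feasible, so $y_2$ maximizes $\xi U_2-C_2$ over $\Y$ for some $\xi\geq0$. In fact $\xi>0$, since otherwise subtracting a small constant from $y_2$ would raise this objective. Choose $F$ with $F(\{2\})/F(\{1\})=\mu_2/\xi$.

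\textbf{Step 2: An upper bound on profit.} An implementable menu $(z_1,z_2)$ satisfies $U_1(z_1)\geq U_1(y)$ and $U_2(z_2)\geq U_2(z_1)$. Hence
\[
-C_1(z_1)-\frac{\mu_2}{\xi}C_2(z_2)\leq\Bigl[\int u(z_1)\,dW-C_1(z_1)\Bigr]+\frac{\mu_2}{\xi}\bigl[\xi U_2(z_2)-C_2(z_2)\bigr]-\mu_1U_1(y),
\]
with equality at $(y,y_2)$. The left side is an increasing affine transformation of profit. The second bracket is maximized at $y_2$. By strict concavity of $u$ and \eqref{eq:foc}, the first bracket is maximized only at $y$. It remains to show that $(y,y_2)$ satisfies the other two constraints for small $\varepsilon$.

\textbf{Step 3: Type 1 does not prefer $y_2$.} The constant profile $c$ is feasible in Step 1, so $\int y_2\,dH_2\leq c+pH_2((0,p))$. Also $U_2(y_2)=u(c)$. Let $z$ be any uniform limit point of $y_2$ as $\varepsilon\to0$, and let $\bar c$ be the limit of $c$. Under the limit of $H_2$, the mean of $z$ is at most $\bar c$ and its expected utility is $u(\bar c)$. Strict concavity forces $z(0)=z(p)=\bar c$, so $z$ is constant. Thus $U_1(y_2)\to u(\bar c)=\lim U_2(y)$. This is strictly below $\lim U_1(y)$, because $\bar\pi_2>\bar\pi_1$ and $y(p)<y(0)$.

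\textbf{Step 4: Type 2 participates.} Let $\bar w$ be the limit of $w$, and let $d(b)=u(y(b))-u(\bar w-b)$. Then $(1-\bar\pi_1)d(0)+\bar\pi_1d(p)=0$. If $d(0)\geq0$, then $y(0)-y(p)<p$ would give $d(p)>0$, a contradiction. So $d(0)<0<d(p)$, and $U_2(y_2)-U_{NP}(2)\to(1-\bar\pi_2)d(0)+\bar\pi_2d(p)>0$.
\end{proof}

\begin{lemma}\label{lem:build}
Let $f_1\in C^1[0,p]$ and $f_2\in C[0,p]$ be positive. Let $\mu>m_0$ satisfy $\mu f_1>f_2$. Suppose that a function $\ell$ satisfies
\begin{equation}\label{eq:ell}
\ell'=2f_1-(p-b)f_1'-u'(y)(\mu f_1-f_2),\qquad\int_0^p\ell z'\,db\leq\int_0^p\ell y'\,db\quad\text{for all }z\in\Y.
\end{equation}
Then $y(0)-y$ is uniquely optimal in some two-type economy with $h_i$ proportional to $f_i$.
\end{lemma}

\begin{proof}
Let $H_1$ have density $\varepsilon f_1$, mass $1/2$ at $p$, and the remaining mass at $0$. Let $\nu$ be the signed measure with density $-\varepsilon\ell'$, mass $-\varepsilon\ell(0)$ at $0$ and mass $\varepsilon\ell(p)$ at $p$. Then $\int z\,d\nu=\varepsilon\int\ell z'\,db$.

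Define $W$ by $u'(y)\,dW=dK+d\nu$. Inequality \eqref{eq:foc} follows from \eqref{eq:ell}. The density of $W$ is $\varepsilon(\mu f_1-f_2)>0$, and its masses at $0$ and $p$ tend to $m_0/2$ and $m_p/2$.

The measure $\mu H_1-W$ has density $\varepsilon f_2$, and its masses tend to $(\mu-m_0)/2>0$ and $(\mu-m_p)/2$. For small $\varepsilon$ it can therefore be written as $\mu_2H_2$, where $\mu_2>0$ and $H_2$ is a probability measure. Since $m_p<m_0$, we have $\bar\pi_1=1/2<\bar\pi_2<1$. Lemma~\ref{lem:verify} applies with $\mu_1=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In parts (1) and (2) we apply Lemma~\ref{lem:build} with $f_1=e^{-\delta b}$ and $f_2=k$, for constants $\delta,k>0$. The resulting economy is regular by Proposition~\ref{prop:regular}(2). The first condition in \eqref{eq:ell} becomes $\ell'=u'(y)f_1\Gamma$, where
\[
\Gamma(b)=\frac{2+\delta(p-b)}{u'(y(b))}-\mu+ke^{\delta b}.
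\]

\textit{Part (1).} Let $y=-L$, with $L$ given by \eqref{eq:threearm}, and let $u(v)=-e^{-\delta v}/\delta$. Then $m_0=1$. Write $B(b)=(2+\delta(p-b))e^{\delta y(b)}$. Take means and covariances under the probability on $[D,T]$ with density proportional to $u'(y)f_1$, and set
\[
k=-\frac{\operatorname{Cov}(B,b)}{\operatorname{Cov}(e^{\delta b},b)},\qquad\mu=\mathbb{E}\bigl[B+ke^{\delta b}\bigr].
\]
These choices give $\int_D^T\ell'\,db=\int_D^Tb\,\ell'\,db=0$. As $\delta\to0$, we have $B=2+\delta(p-b+2y)+O(\delta^2)$. Hence $k\to3-2\alpha$, and $\mu-ke^{\delta b}\to2$ uniformly on $[0,p]$. Fix $\delta$ small enough that $k>0$, $\mu>m_0$ and $\mu f_1>f_2$.

The function $B$ is a product of positive, non-increasing convex functions, so $\Gamma$ is strictly convex. It changes sign at least twice in $(D,T)$, because it is orthogonal to $1$ and $b$ there. So $\ell'$ is negative on an interval $(b_1,b_2)$ with $D<b_1<b_2<T$, and positive outside $[b_1,b_2]$. Normalize $\ell(D)=0$. Then $\ell(T)=0$ and $\int_D^T\ell\,db=0$. Moreover, $\ell$ is negative on $[0,D)$, first positive and then negative on $(D,T)$, and positive on $(T,p]$. It follows that $d\mapsto\int_d^p\ell\,db$ attains its maximum at both $D$ and $T$.

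For any $z\in\Y$, the function $1+z'$ is almost everywhere a mixture of indicators $\mathbf{1}_{\{b>d\}}$ with $d\in[0,p]$. For $y$, the mixture is $\alpha\mathbf{1}_{\{b>D\}}+(1-\alpha)\mathbf{1}_{\{b>T\}}$. This gives the inequality in \eqref{eq:ell}.

\textit{Part (2).} Choose $v_0$ with $(1/u')''(v_0)<0$, and let $\bar m=1/u'(v_0)$. Near $\bar m$, the inverse $\psi$ of $1/u'$ has $\psi'>0$ and $\psi''>0$. Choose $a>0$ and $p>0$ so small that $b\mapsto\psi(\bar m-ab)$ has slope in $(-1,0)$ and positive second derivative on $[0,p]$, and exceeds $\underline y+2p$. Set $k=2a/\delta$, $\mu=2\bar m+k$ and
\[
y(b)=\psi\!\left(\frac{\mu-ke^{\delta b}}{2+\delta(p-b)}\right).
\]
As $\delta\to0$, the argument of $\psi$ converges to $\bar m-ab$ in $C^2[0,p]$, and $\mu\to\infty$. So for small $\delta$, $y$ is a strictly convex element of $\Y$ that satisfies our standing conditions, and $\mu>m_0$ and $\mu f_1>f_2$. By construction $\Gamma=0$, so \eqref{eq:ell} holds with $\ell=0$.

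\textit{Part (3).} Apply Lemma~\ref{lem:build} with $y=-L$, any $\mu>2m_0$, $f_1=1$, $f_2=\mu-2/u'(y)$ and $\ell=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:source}]
\textit{Part (1).} Let $\eta=-G''/G'$. Log-convexity makes $\eta$ non-increasing, and integrability of $G'$ then makes it non-negative. Also $G'(p)=\int_p^\infty\eta G'\,db\leq\eta(p)(1-G(p))$. Let $G_p$ be the law $G$ truncated at $p$.

Given $y\in\Y$, there is a unique $D\in[0,y(0)-y(p)]$ such that $\ty=y(0)-\min\{b,D\}$ satisfies $\int u(\ty)\,dG_p=\int u(y)\,dG_p$. Every type is indifferent between $y$ and $\ty$. The difference $\Delta=\ty-y$ is non-positive on $[0,D]$ and non-decreasing on $[D,p]$. If $\Delta\neq0$, there is thus $b_0\in(0,p)$ such that $\Delta\leq0$ below $b_0$ and $\Delta\geq0$ above it.

Integrate by parts as in Lemma~\ref{lem:replace}, now keeping the terms at $p$. Both $R_\theta(y)-R_\theta(\ty)$ and $Q_\theta(\ty)-Q_\theta(y)$ take the form $\pi_\theta\int\Delta N\,dG_p$. For profit, $N=2+(p-b)\eta$ on $(0,p)$ and $N(p)=1$. For demand, $N=\eta$ on $(0,p)$ and $N(p)=G'(p)/(1-G(p))$. In both cases $N$ is non-negative and non-increasing on $(0,p]$. So is $Nm$, where $m=1/u'(\ty)$. With $V=u(\ty)-u(y)$, inequality \eqref{eq:tangent} gives
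\[
\int\Delta N\,dG_p\leq\int NmV\,dG_p\leq N(b_0)m(b_0)\int V\,dG_p=0.
\]
The first inequality is strict in the case of profit. The claim now follows as in the proof of Theorem~\ref{thm:main}(3).

\textit{Part (2).} Let $y=-(1-\alpha)b$. Take $(\pi_1,\rho_1)=(1/2,\varepsilon)$ and $(\pi_2,\rho_2)=((1+\delta)/2,\varepsilon/2)$, with $\delta\in(0,1)$. Choose $\mu_1$ and $\mu_2$ so that the signed measure
\[
d\nu=u'(y)\,dW-dK,\qquad W=\mu_1H_1-\mu_2H_2,
\]
integrates both $1$ and $b$ to zero. These are two linear equations with coefficients that are continuous in $\varepsilon$. At $\varepsilon=0$ they are equivalent to
\[
\mu_1-(1-\delta)\mu_2=m_0,\qquad\mu_1-(1+\delta)\mu_2=m_p.
\]
This system is non-singular, with $\mu_2=(m_0-m_p)/(2\delta)>0$ and $\mu_1>0$. So a positive solution exists for small $\varepsilon$ and converges to this one.

As $\varepsilon\to0$, the masses of $W$ tend to $m_0/2$ and $m_p/2$. The densities of $W$ and $K$, divided by $h_1$, converge uniformly to $m_p+(1+\delta)\mu_2/2$ and to $2$. Fix $\delta$ so small that the first limit exceeds $2m_0$. Since $u'(y)\geq1/m_0$, both $W$ and $\nu$ have positive densities for small $\varepsilon$.

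Take any $z\in\Y$, and let $\bar z$ be its secant over $[0,p]$. Then $z-\bar z$ is non-positive and vanishes at $0$ and $p$. Since $y$ and $\bar z$ are affine, $\int(z-y)\,d\nu=\int(z-\bar z)\,d\nu\leq0$. This is \eqref{eq:foc}, and Lemma~\ref{lem:verify} completes the proof.
\end{proof}

\end{document}
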